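# Affine pavings and algebraic cycles for flags in representations of affine quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quiver Grassmannian of every representation of an extended Dynkin quiver has an affine paving, as conjectured by Cerulli Irelli, Esposito, Franzen and Reineke. We also prove that every quiver flag variety of such a representation has torsion-free integral homology, isomorphic to its Chow group. In type $\tilde A$ we pave the flag varieties of all direct sums of string modules, for every orientation and every flag type. This contains Sauter's theorem on nilpotent representations of the oriented cycle.

## 1. Introduction

We work over $\mathbb C$, with reduced varieties and finite-dimensional representations. A quiver is *affine* if its underlying graph is $\tilde A_n$ ($n\ge0$), $\tilde D_n$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. All orientations are allowed, including the oriented cycle.

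For a representation $M$ and dimension vectors $\mathbf d=(0=d^0\le d^1\le\dots\le d^r=\underline{\dim}\,M)$, let
$$\mathrm{Fl}_{\mathbf d}(M)=\{0=U^0\subset U^1\subset\dots\subset U^r=M : U^k\text{ a subrepresentation},\ \underline{\dim}\,U^k=d^k\}.$$
For $r=2$ and $d^1=e$ this is the quiver Grassmannian $\mathrm{Gr}_e(M)$.

A finite partition of a variety is *filtrable* if its parts can be ordered so that all initial unions are closed. A variety is *paved* if it has a filtrable partition into affine spaces. The empty variety is paved.

Following [DLP], we say that $X$ has *property (S)* if the cycle map $\mathrm{CH}_*(X)\to H^{BM}_*(X,\mathbb Z)$ is an isomorphism of free abelian groups. Paved varieties have (S). A projective variety with (S) has no odd cohomology over any coefficient ring.

### Previous results

* **The oriented cycle.** Sauter [Sa] paved the varieties of complete flags in nilpotent representations. Eberhardt and Stroppel [ES, Theorem 6.3] extended this to partial flags with semisimple layers. Quiver Grassmannians of nilpotent representations were paved in [Pü, LP].
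* **Grassmannians.** Cerulli Irelli, Esposito, Franzen and Reineke [CEFR] paved $\mathrm{Gr}_e(M)$ for Dynkin quivers. For acyclic affine quivers they did so when the regular part of $M$ is indecomposable or rigid; see also [LW] for type $\tilde D$. In their introduction they conjecture that this restriction is unnecessary.
* **Pavings of flag varieties.** Maksimau [Ma] treated Dynkin types $A$ and $D$. Zhou [Zh] treats type $E$, and *indecomposable* representations in types $\tilde A$ and $\tilde D$. His result for indecomposables in type $\tilde E$ is conditional on the quasi-simple case.
* **Cohomology of flag varieties.** Odd cohomology vanishes with arbitrary coefficients for Dynkin quivers and for rigid representations [Ma], and for the Kronecker quiver [MM, Appendix A].

### New results

**Theorem A.** *Let $Q$ be an affine quiver and $M$ any representation. Then every $\mathrm{Gr}_e(M)$ is paved.*

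**Theorem B.** *Let $Q$ be an affine quiver and $M$ any representation. Then every $\mathrm{Fl}_{\mathbf d}(M)$ has property (S).*

**Theorem C.** *Let $Q$ be of type $\tilde A$. Every $\mathrm{Fl}_{\mathbf d}(M)$ is paved in each of the following cases.*

1. *The orientation is arbitrary, and $M$ has no nonzero direct summand on which all arrows act invertibly.*
2. *All arrows, with at most one exception, point the same way around the cycle, and $M$ is arbitrary.*

Theorem A proves the conjecture of [CEFR] for affine quivers. For the oriented cycle, the hypothesis of Theorem C(1) means that $M$ is nilpotent, so Sauter's theorem is the case of complete flags. For the remaining flag varieties we prove (S), but we do not claim a paving.

For acyclic $Q$, Theorems B and C also cover flags with semisimple layers. Indeed, refining each layer one vertex at a time, with tails of arrows before heads, identifies such a variety with some $\mathrm{Fl}_{\mathbf d}(M)$.

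Ringel [Ri] proved that every projective variety is a quiver Grassmannian of any given wild acyclic quiver. So the class of quivers in Theorems A and B is sharp.

**Corollary.** *For a connected acyclic quiver $Q$, the following are equivalent: $Q$ is Dynkin or affine; all its quiver Grassmannians are paved; all its quiver flag varieties have no odd integral cohomology.*

The difficulty lies in direct sums of modules from one tube, where there can be extensions in both directions. For Theorem A we first fix a Schubert cell at an extending vertex, and then filter $M$ in a way that depends on the chosen subspace. For Theorem B we show that reflection functors transport property (S), and use them to reduce to the oriented cycle.

## 2. An elimination lemma

The lemma below is a version with parameters of the method of [DLP, GKM].

Fix vector spaces $M_v$ for the vertices $v$ of a quiver, and put
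$$R=\bigoplus_{\alpha:u\to v}\mathrm{Hom}(M_u,M_v),\qquad \mathfrak g=\bigoplus_v\mathrm{End}(M_v),\qquad [x,\phi]_\alpha=x_\alpha\phi_u-\phi_vx_\alpha .$$
For a tuple $V$ of subspaces or flags in the $M_v$, let $R^V\subset R$ and $\mathfrak g^V\subset\mathfrak g$ consist of the elements preserving $V$. If $V$ is a subrepresentation of $M=(M_v,x)$, the standard resolution gives
$$R/[x,\mathfrak g]=\mathrm{Ext}^1(M,M),\qquad R/(R^V+[x,\mathfrak g])=\mathrm{Ext}^1(V,M/V).\tag{2.1}$$

Suppose we are given a flag type and the following data.

* Gradings $M_v=\bigoplus_{m\in\mathbb Q}M_v(m)$, and a number $\kappa_\alpha$ for each arrow. Let $\mathfrak g_j$ consist of the maps that *lower* weights by $j$. Let $R_j$ consist of the tuples whose $\alpha$-component lowers weights by $j+\kappa_\alpha$.
* A possibly empty set of *frozen* vertices, each with a fixed graded flag. Let $\mathcal F$ be the variety of tuples of flags of the given type that take these values at the frozen vertices. Let $\mathfrak g'\subset\mathfrak g$ be the sum over the unfrozen vertices.
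* A finite-dimensional graded space $Z=\bigoplus_{j>0}Z_j$ and a polynomial map $x:Z\to R$ that is *triangular*. This means that its components $x_j:Z\to R_j$ vanish for $j<0$, that $x_0=x^0$ is constant, and that for $j>0$
$$x_j(z)=\lambda_j(z_j)+(\text{a polynomial in the }z_{j'}\text{ with }j'<j),$$
with $\lambda_j$ linear.

Put
$$X=\{(z,U)\in Z\times\mathcal F: x(z)\in R^U\},\qquad X^0=\{V\in\mathcal F: V\text{ graded},\ x^0\in R^V\}.$$
Fixing the graded dimensions of all members of $V$ splits $X^0$ into open and closed subsets $X^0_\gamma$. An *affine fibration* means a Zariski-locally trivial fibration whose fibre is an affine space.

**Lemma 2.1.** *Suppose that for all $V\in X^0$ and all $j>0$,*
$$R_j=R_j^V+[x^0,\mathfrak g'_j]+\lambda_j(Z_j).\tag{2.2}$$
*Then $X$ has a filtrable partition into affine fibrations over the $X^0_\gamma$. If $X^0$ is paved, then $X$ is paved, with one cell for each cell of $X^0$.*

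*Proof.* Let $\operatorname{gr}U$ be the associated graded of $U$ for the filtration by weights $\le m$. Its graded dimensions partition $\mathcal F$ into the orbits of a parabolic group. This partition is filtrable, and $\operatorname{gr}$ is a morphism on each part. If $(z,U)\in X$, taking leading terms shows that $\operatorname{gr}U\in X^0$.

Let $C\subset X^0_\gamma$ be locally closed and affine. Over $C$, split the tautological flags into graded bundles, $V_v^k=L_v^1\oplus\dots\oplus L_v^k$. Put
$$\mathfrak c=\bigoplus_{v\text{ unfrozen}}\ \bigoplus_{k<l}\mathrm{Hom}(L_v^k,L_v^l).$$
This is a graded complement to $\mathfrak g'\cap\mathfrak g^V$ in $\mathfrak g'$. The usual echelon coordinates $(V,\phi)\mapsto(1+\phi)V$ identify the total space of $\mathfrak c_{>0}$ with $\operatorname{gr}^{-1}(C)$.

The part of $X$ over $C$ is defined by
$$(1+\phi)^{-1}x(z)(1+\phi)=0\quad\text{in }R/R^V.$$
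This holds automatically in degrees $j\le0$. In degree $j>0$ it reads
$$\lambda_j(z_j)+[x^0,\phi_j]=(\text{a regular function of }V,z_{<j},\phi_{<j})\quad\text{in }R_j/R_j^V.$$
Since $[x^0,\mathfrak g^V]\subset R^V$, condition (2.2) says that the left side is a surjection of vector bundles $Z_j\oplus\mathfrak c_j\to R_j/R_j^V$.

Solving the equations in increasing degree therefore gives a finite tower of torsors under vector bundles over $C$. Each torsor has a section, because its base is affine. The vector bundles are pulled back from $C$. They are locally trivial, and if $C$ is an affine space they are trivial by the Quillen–Suslin theorem. Both assertions follow. ∎

Except in Section 5, we take $Z=0$ and freeze no vertex. Then (2.2) follows from $R_j=[x^0,\mathfrak g_j]$.

For example, give $M'$ weight $0$ and $M''$ weight $1$, with $\kappa=0$. This recovers the following reduction from [CEFR, Ma].

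**Corollary 2.2.** *If $\mathrm{Ext}^1(M'',M')=0$, then $\mathrm{Fl}_{\mathbf d}(M'\oplus M'')$ has a filtrable partition into affine fibrations over the products $\mathrm{Fl}_{\mathbf d'}(M')\times\mathrm{Fl}_{\mathbf d''}(M'')$ with $\mathbf d'+\mathbf d''=\mathbf d$. It is paved if these products are.*

## 3. The oriented cycle and tubes

### 3.1. Nilpotent representations of the cycle

Let $p\ge1$, and put
$$N=\bigoplus_{i\in\mathbb Z/p}N_i,\qquad\mathfrak r=\bigoplus_i\mathrm{Hom}(N_i,N_{i-1}),\qquad\mathfrak h=\bigoplus_i\mathrm{End}(N_i).$$
Let $t\in\mathfrak r$ be nilpotent, and choose a homogeneous Jordan basis. We call its elements *boxes* and its Jordan chains *rows*. The *bottom* of a row is the box killed by $t$.

Let $\ell(b)$ be the least $k$ with $t^kb=0$. Choose distinct rational numbers $\epsilon_\rho\in[0,1)$, one for each row $\rho$, and set
$$w(b)=\ell(b)+\epsilon_{\mathrm{row}(b)}.$$
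These weights are pairwise distinct. They order the boxes by socle layers, much as in [Ty].

Let $e_{ab}$ send the box $b$ to the box $a$ and kill the other boxes. For any function $f$ on boxes, the *$f$-degree* of $e_{ab}$ is $f(b)-f(a)$. Thus $t$ has $w$-degree $1$.

**Lemma 3.1.** *If $s\in\mathfrak r$ has $w$-degree $j+1$ with $j>0$, then $s=[t,\psi]$ for some $\psi\in\mathfrak h$ of $w$-degree $j$.*

*Proof.* We may assume $s=e_{ab}$. Then $\ell(b)>\ell(a)$, so we can define
$$\psi=-\sum_{k=0}^{\ell(a)-1}e_{t^ka,\;t^{k+1}b}.$$
The commutator $[t,\psi]$ telescopes to $e_{ab}$. ∎

**Proposition 3.2.** *All flag varieties of $(N,t)$ are paved. The cells are indexed by the flags of subrepresentations spanned by boxes.*

*Proof.* Apply Lemma 2.1 with the grading $w$, all $\kappa_\alpha=1$, and $x^0=t$. Lemma 3.1 gives (2.2). Since the weights are distinct, $X^0$ is the stated finite set. ∎

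For complete flags, this indexing set is Sauter's set of row multi-tableaux.

### 3.2. Tubes

Let $Q$ be an acyclic affine quiver, with Euler form $\langle\,,\rangle$ and minimal positive imaginary root $\delta$. The *defect* is $\partial(d)=\langle\delta,d\rangle$. We use the following standard facts [DR, CB].

**(T1)** An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. A submodule of a regular module has no preinjective summand. Hence its defect is at most $0$, with equality exactly when it is regular. A quotient of a regular module has no preprojective summand.

**(T2)** $\mathrm{Ext}^1(L,L')=0$ if $L$ is preprojective and $L'$ has no preprojective summand, or if $L'$ is preinjective and $L$ has no preinjective summand.

**(T3)** The regular modules form an exact abelian subcategory closed under extensions, which is a direct sum of *tubes*. A tube has simple objects $E_i$, $i\in\mathbb Z/p$, with $\sum_i\underline{\dim}\,E_i=\delta$. The space $\mathrm{Ext}^1(E_i,E_{i'})$ is $\mathbb C$ for $i'=i-1$ and zero otherwise. The indecomposables of a tube are uniserial in the tube, and are determined by their socle and length.

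**(T4)** Indecomposable preprojectives and preinjectives are rigid. Every representation can be written as $M_1\oplus\dots\oplus M_s$ with $\mathrm{Ext}^1(M_l,M_k)=0$ for $k<l$, where each $M_k$ is an indecomposable preprojective, an indecomposable preinjective, or an object of a single tube.

Fix a tube. Choose tuples of maps $\eta_i$, indexed by the arrows of $Q$, that represent nonzero classes in $\mathrm{Ext}^1(E_i,E_{i-1})$. For $s\in\mathfrak r$ and $\psi\in\mathfrak h$, write $\eta\otimes s=\sum_i\eta_i\otimes s_i$ and $1\otimes\psi=\sum_i1_{E_i}\otimes\psi_i$. Let $G(N,t)$ be the representation of $Q$ on $\bigoplus_iE_i\otimes N_i$ with structure maps
$$\xi(t)=\sum_i x_{E_i}\otimes1+\eta\otimes t,$$
where $x_{E_i}$ denotes the structure maps of $E_i$. Then $G$ is an exact functor from nilpotent representations of the cycle to the tube, and
$$[\xi(t),1\otimes\psi]=\eta\otimes[t,\psi].\tag{3.1}$$

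**Lemma 3.3.**

1. *Every object of the tube is isomorphic to some $G(N,t)$. The regular submodules of $G(N,t)$ are exactly the $G(N',t)$ for subrepresentations $N'\subset N$.*
2. *For the spaces underlying $G(N,t)$, we have $R=[\xi(t),\mathfrak g]+\eta\otimes\mathfrak r$.*

*Proof.* (1) An object with a composition series $(L_k)$ is uniserial if no $L_k/L_{k-2}$ splits. Indeed, a simple subobject other than $L_1$ would split $L_k/L_{k-2}$ for the first $L_k$ containing it. So the socle is $L_1$, and we continue by induction.

Thus $G$ sends a single row to a uniserial object of the same length and with the corresponding socle. By (T3), $G$ is essentially surjective.

It also follows that the socle of $G(N,t)$ in the tube is $G(\ker t,0)$. So every simple subobject is $E_i\otimes L$ for a line $L\subset N_i\cap\ker t$. Factoring out such a subobject and inducting on length gives the description of the regular submodules.

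(2) The equality holds for $t=0$ by (T3) and (2.1). It is an open condition on $t\in\mathfrak r$, invariant under $\prod_iGL(N_i)$. The orbit closure of any nilpotent $t$ contains $0$. ∎

**Corollary 3.4.** *If $M$ lies in a tube and all $d^k$ have defect zero, then $\mathrm{Fl}_{\mathbf d}(M)$ is paved.*

*Proof.* Write $M=G(N,t)$. The map $N'\mapsto\bigoplus_iE_i\otimes N_i'$ gives closed embeddings of the flag varieties of $(N,t)$ of the relevant types into $\mathrm{Fl}_{\mathbf d}(M)$. Their images are disjoint, and they cover by (T1) and Lemma 3.3. Apply Proposition 3.2. ∎

## 4. Proof of Theorem C

**The oriented cycle.** Decompose $M$ by the generalized eigenvalues of the monodromy around the cycle. There are no extensions between different eigenvalues, so by Corollary 2.2 we may assume there is just one, say $\lambda$.

If $\lambda=0$, use Proposition 3.2. Otherwise all arrows are invertible, and subrepresentations correspond to subspaces of one $M_v$ stable under the monodromy $g$. Apply Proposition 3.2 with $p=1$ and $t=g-\lambda$.

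**Acyclic orientations.** We use the classification by strings and bands [BR]. The bands are the indecomposables on which all arrows are invertible. They form one tube for each monodromy eigenvalue $\lambda\ne0$. The strings are the indecomposable preprojectives and preinjectives, together with the indecomposables of two further tubes. By (T4) and Corollary 2.2, three cases remain.

*Case 1: $M$ is an indecomposable preprojective or preinjective.* It has a basis $b_1,\dots,b_m$ on which clockwise arrows act by $b_k\mapsto b_{k+1}$ or $0$, and anticlockwise arrows by $b_k\mapsto b_{k-1}$ or $0$. Give $b_k$ weight $-k$. Put $\kappa=1$ on clockwise arrows and $\kappa=-1$ on the others. Rigidity gives (2.2), and $X^0$ is finite, so Lemma 2.1 gives a paving.

*Case 2: $M=G(N,t)$ lies in one of the two tubes of strings.* Up to exchanging the two directions, the $E_i$ are obtained as follows. Delete the clockwise arrows, and take one of the remaining paths with $\mathbb C$ at each vertex and identity maps.

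The sum of the $E_i$ is rigid as a representation of the anticlockwise subquiver. So we may choose the $\eta_i$ supported on clockwise arrows. Give $E_i\otimes b$ weight $w(b)$. Put $\kappa=1$ on clockwise arrows and $\kappa=0$ on the others.

Then $\xi(t)\in R_0$, and $\eta\otimes s\in R_j$ when $s$ has $w$-degree $j+1$. Lemma 3.3(2), Lemma 3.1 and (3.1) give $R_j=[\xi(t),\mathfrak g_j]$ for $j>0$. Each $M_v(m)$ has dimension at most one, so $X^0$ is finite. Lemma 2.1 gives a paving, which completes (1).

*Case 3: $M$ lies in a tube of bands, and $Q$ consists of a path $\pi$ and one arrow $\beta$ parallel to it.* Then $x_\pi^{-1}x_\beta$ has a single eigenvalue $\lambda$. Replacing $x_\beta$ by $x_\beta-\lambda x_\pi$ does not change the subrepresentations. The new representation satisfies the hypothesis of (1). This proves (2). ∎

## 5. Proof of Theorem A

We use the following result of [CEFR, Theorem 4 and its corollary]: *all quiver Grassmannians of representations of Dynkin quivers are paved, and so are those of indecomposable preprojective or preinjective representations of acyclic affine quivers.*

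By Theorem C we may assume that $Q$ is acyclic. By the quoted result, (T4) and Corollary 2.2, we may assume that $M=G(N,t)$.

Choose a vertex $o$ with $\delta_o=1$. Then $Q\setminus\{o\}$ is Dynkin. By (T3), we can number the $E_i$ so that $(E_0)_o=\mathbb C$ and $(E_i)_o=0$ for $i\ne0$. Thus $M_o=N_0$.

### Step 1. Fix a Schubert cell at $o$

Let $A\subset N_0$ be spanned by $e_o$ boxes. Define the *colour* of a box by
$$c(b)=\begin{cases}p&\text{if }b\in A,\\ i&\text{if }b\in N_i,\ 1\le i\le p-1,\\ 0&\text{if }b\in N_0,\ b\notin A.\end{cases}$$
Elements of $\mathfrak h$ have components only in $c$-degrees $p$, $0$ and $-p$. For $e_{ab}\in\mathfrak r$ we have $c(b)-c(a)\equiv1\pmod p$, and therefore
$$c(b)-c(a)\le1,\quad\text{with equality unless }c(a)=p\text{ or }c(b)=0.\tag{5.1}$$
For $s\in\mathfrak r$, let $s^\#$ be its component of $c$-degree $1$.

For $j>0$, let $Z_j\subset\mathfrak h$ be the subspace of $c$-degree $p$ and $w$-degree $j$, and put $Z=\bigoplus_{j>0}Z_j$. Every $\nu\in Z$ satisfies $\nu^2=0$. The map $\nu\mapsto(1+\nu)A$ is an isomorphism from $Z$ onto the Schubert cell $\Omega_A$ of the Grassmannian of $N_0$, for the basis ordered by $w$.

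These cells form a filtrable partition. It therefore suffices to pave $\{U\in\mathrm{Gr}_e(M):U_o\in\Omega_A\}$. Applying $1\otimes(1-\nu)$ to $U$ identifies this variety with
$$X=\{(\nu,U):\nu\in Z,\ U\in\mathrm{Gr}_e(G(N,t_\nu)),\ U_o=A\},$$
where
$$t_\nu=(1-\nu)t(1+\nu)=t+[t,\nu]-\nu t\nu .$$

### Step 2. Change the grading

Put
$$w'=w-c.$$
Give $E_i\otimes b$ weight $w'(b)$, take $\kappa=0$, and freeze $o$ with the subspace $A$. We check that $\nu\mapsto\xi(t_\nu)$ is triangular.

By (5.1), an element $s\in\mathfrak r$ of $w$-degree $j+1$ has components only in $w'$-degrees $\ge j$. Its component of $w'$-degree $j$ is $s^\#$. The terms $t$, $[t,\nu_j]$ and $\nu_jt\nu_{j'}$ have $w$-degrees $1$, $j+1$ and $j+j'+1$. Hence the family is triangular, with
$$x^0=\xi(t^\#),\qquad\lambda_j(\nu_j)=\eta\otimes[t,\nu_j]^\#.$$
By Lemma 2.1, it remains to pave $X^0$ and to verify (2.2).

### Step 3. The variety $X^0$ is paved

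Let $N(m)$ be the span of the boxes with $w'(b)=m$. These boxes lie in a single row, because the $\epsilon_\rho$ are distinct modulo $\mathbb Z$. By (5.1), whenever $tb\ne0$ we have $w'(tb)\le w'(b)$, with equality exactly when $c(b)=c(tb)+1$.

So each nonzero $N(m)$ is spanned by an interval of a row, and $t^\#$ acts on it as one Jordan block. The colours increase by one at each step from its bottom to its top. Consequently
$$M^0:=G(N,t^\#)=\bigoplus_mM(m),\qquad M(m)=G(N(m),t^\#),$$
and each $M(m)$ is uniserial in the tube.

A point of $X^0$ is a subrepresentation $V=\bigoplus_mV(m)$ with $V(m)_o=A\cap N(m)$. Thus $X^0$ is a disjoint union of products of varieties of the form
$$\{V'\in\mathrm{Gr}_{e'}(L):V'_o=A'\},$$
where $L$ is a representation and $A'\subset L_o$ is fixed.

Suppose such a variety is nonempty. The subrepresentations with $V'_o=A'$ are closed under sums and intersections, so there are a smallest one $L_{\min}$ and a largest one $L_{\max}$. The variety is then a quiver Grassmannian of $L_{\max}/L_{\min}$. This representation is supported on the Dynkin quiver $Q\setminus\{o\}$. Hence $X^0$ is paved.

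### Step 4. Verification of (2.2)

Fix $V\in X^0$ and $j>0$, and put
$$\Sigma=R^V_j+[x^0,\mathfrak g'_j]+\lambda_j(Z_j).$$

We first show that
$$[x^0,\mathfrak g_j]\subset\Sigma.\tag{5.2}$$
Only elements of $\mathfrak g_j$ supported at $o$ need to be considered. Such an element is the sum of one preserving $A$ and an element $\psi\in\mathrm{End}(N_0)$ of $c$-degree $p$, both of $w'$-degree $j$. The bracket of $x^0$ with the first lies in $R^V_j$.

The commutator $[t^\#,\psi]$ has $c$-degree $p+1$, so it vanishes by (5.1). Hence $[x^0,1\otimes\psi]=0$ by (3.1). The component of $1\otimes\psi$ at $o$ is $\psi$, and its other components lie in $\mathfrak g'_j$. So the bracket of $x^0$ with the component at $o$ lies in $[x^0,\mathfrak g'_j]$. This proves (5.2).

By (5.2) and Lemma 3.3(2) applied to $t^\#$, it now suffices to show that $\eta\otimes e_{ab}\in\Sigma$ for every $e_{ab}\in\mathfrak r$ of $w'$-degree $j$. Put $m=w'(a)$ and $m'=w'(b)$. Under (2.1), the class of $\eta\otimes e_{ab}$ lies in the summand
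$$\mathrm{Ext}^1\bigl(V(m'),M(m)/V(m)\bigr)\tag{5.3}$$
of $\mathrm{Ext}^1(V,M^0/V)$. If this summand vanishes, we are done by (5.2). By (5.1) there are three cases.

*Case 1: $c(a)=p$.* Then $a$ is the top box of $N(m)$, and $a\in V(m)_o$. So $V(m)$ lies in no proper regular submodule of $M(m)$. It follows that $M(m)/V(m)$ has no nonzero regular summand. By (T1) it is preinjective, and $V(m')$ has no preinjective summand. Hence (5.3) vanishes by (T2).

*Case 2: $c(b)=0$.* Then $b$ is the bottom box of $N(m')$, and $b\notin V(m')_o$. So $V(m')$ contains no nonzero regular submodule. By (T1) it is preprojective, and $M(m)/V(m)$ has no preprojective summand. Again (5.3) vanishes by (T2).

*Case 3: $c(b)-c(a)=1$.* Then $e_{ab}$ has $w$-degree $j+1$. By Lemma 3.1, $e_{ab}=[t,\psi]$ for some $\psi\in\mathfrak h$ of $w$-degree $j$. Decompose $\psi=\psi_p+\psi_0+\psi_{-p}$ by $c$-degree. Then $\psi_p\in Z_j$, and $\psi_0$ has $w'$-degree $j$.

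Since $t$ has components only in $c$-degrees $\le1$, taking components of $c$-degree $1$ gives
$$e_{ab}=[t,\psi_p]^\#+[t^\#,\psi_0].$$
Therefore
$$\eta\otimes e_{ab}=\lambda_j(\psi_p)+[x^0,1\otimes\psi_0]\in\Sigma .$$

This verifies (2.2) and proves Theorem A. ∎

## 6. Proof of Theorem B

Property (S) passes from the parts of a filtrable partition to their union, and from the base of an affine fibration to its total space [DLP, 1.8–1.9]. For the latter, note that pullback is surjective on Chow groups and bijective on Borel–Moore homology.

Call a projective variety $X$ *good* if $X\times T$ has (S) for every projective variety $T$ with (S). Good varieties have (S). Paved projective varieties are good, and products of good varieties are good. We shall prove that every $\mathrm{Fl}_{\mathbf d}(M)$ is good.

### 6.1. Reflection functors

Let $i$ be a sink of an arbitrary quiver. Suppose that the map
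$$\pi:W=\bigoplus_{\alpha:u\to i}M_u\longrightarrow M_i$$
is surjective, with kernel $K$. The reflection $\sigma_iM$ is obtained by reversing the arrows at $i$ and replacing $M_i$ by $K$. Flag varieties of $M$ and $\sigma_iM$ were compared by means of stratifications in [Wo]. We compare them by integral correspondences.

Fix $\mathbf d$ and put $n_k=\sum_{\alpha:u\to i}d^k_u$. Let $\mathcal G$ be the variety of flags $W^\bullet$ in $W$ with $\dim W^k=n_k$. It is partitioned into the strata
$$O_f=\{W^\bullet:\dim(W^k\cap K)=f_k\text{ for all }k\}.$$
We consider only those $f$ for which $O_f$ is nonempty. Define varieties over $\mathcal G$ by
$$\begin{aligned}P&=\{(W^\bullet,C^\bullet):C^\bullet\text{ a flag in }M_i,\ \dim C^k=d^k_i,\ \pi(W^k)\subset C^k\},\\ Y_f&=\{(W^\bullet,D^\bullet):D^\bullet\text{ a flag in }K,\ \dim D^k=f_k,\ D^k\subset W^k\}.\end{aligned}$$
They have the following properties.

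**(a)** Both are smooth and projective, being towers of Grassmann bundles. For $P$, choose $C^\bullet$ and then $W^1,W^2,\dots$. For $Y_f$, choose $D^\bullet$ and then $W^{r-1},W^{r-2},\dots$.

**(b)** The image of $Y_f$ lies in $\bigcup_{f'\ge f}O_{f'}$. The preimage of $O_f$ is open in $Y_f$ and maps isomorphically to $O_f$, with inverse $D^k=W^k\cap K$.

**(c)** The restriction $P_{O_f}\to O_f$ is a tower of Grassmann bundles: choose $C^{r-1},C^{r-2},\dots$ in turn. It is empty unless $f_k\ge n_k-d^k_i$ for all $k$. We call such $f$ *admissible*.

We use convolution over $\mathcal G$. Let $P_1,P_2,P_3$ be projective varieties over $\mathcal G$, with $P_2$ smooth. For classes $\beta$ on $P_1\times_{\mathcal G}P_2$ and $\gamma$ on $P_2\times_{\mathcal G}P_3$, put
$$\beta*\gamma=(\mathrm{pr}_{13})_*\,\Delta_{P_2}^!(\beta\times\gamma),$$
a class on $P_1\times_{\mathcal G}P_3$. Convolution is defined integrally, both on Chow groups and on Borel–Moore homology. It is associative, diagonals act as identities, and it commutes with the cycle map; see [Fu, Chapters 6, 16 and 19] and [CG, §2.7].

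The next lemma is a Chow-theoretic form of the induction on supports familiar from parity sheaves [JMW].

**Lemma 6.1.** *The group $\mathrm{CH}_*(P\times_{\mathcal G}P)$ is generated by the classes $\beta*\gamma$ with $f$ admissible, $\beta\in\mathrm{CH}_*(P\times_{\mathcal G}Y_f)$ and $\gamma\in\mathrm{CH}_*(Y_f\times_{\mathcal G}P)$.*

*Proof.* Order the strata so that $\sum_kf_k$ is non-increasing. The union $\mathcal G_l$ of the first $l$ strata is then closed. We show by induction on $l$ that every class supported over $\mathcal G_l$ is a sum of such convolutions.

Let $O=O_f$ be the $l$-th stratum. If $f$ is not admissible, then $P_O$ is empty and there is nothing to add. Otherwise, by (b), each $\beta*\gamma$ through $Y_f$ is defined as a class over $\mathcal G_l$.

Refined pullback and proper pushforward commute with restriction to open subsets. Over $O$, the variety $Y_f$ is $O$ itself, and $P_O\to O$ is smooth. So the restriction of $\beta*\gamma$ to $P_O\times_OP_O$ is
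$$\mathrm{pr}_1^*(\beta|_{P_O})\cdot\mathrm{pr}_2^*(\gamma|_{P_O}).$$
The two restricted classes can be prescribed arbitrarily, by taking closures of cycles.

By (c), $\mathrm{pr}_1$ is a tower of Grassmann bundles whose tautological bundles are pulled back along $\mathrm{pr}_2$. By the Grassmann bundle formula [Fu, §14.6], the displayed products generate $\mathrm{CH}_*(P_O\times_OP_O)$. The localization sequence now shows that any class over $\mathcal G_l$ is a sum of convolutions and a class over $\mathcal G_{l-1}$. ∎

Let $\mathbf d(f)$ be obtained from $\mathbf d$ by replacing each $d^k_i$ by $f_k$. Write $\varepsilon_i$ for the $i$-th unit vector and $s_i$ for the simple reflection. For admissible $f$,
$$d(f)^k=s_id^k+a_k\varepsilon_i,\qquad a_k=f_k-n_k+d^k_i\ge0.\tag{6.1}$$

**Proposition 6.2.** *If $\mathrm{Fl}_{\mathbf d(f)}(\sigma_iM)$ is good for every admissible $f$, then $\mathrm{Fl}_{\mathbf d}(M)$ is good.*

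*Proof.* Let $T$ be projective with (S). Let $B$ be the product of $T$ with the flag variety, of the type induced by $\mathbf d$, of the restriction of $M$ to $Q\setminus\{i\}$. Map $B$ to $\mathcal G$ by $W^k=\bigoplus_{\alpha:u\to i}U^k_u$. Then, with reduced structures,
$$P\times_{\mathcal G}B=\mathrm{Fl}_{\mathbf d}(M)\times T,\qquad Y_f\times_{\mathcal G}B=\mathrm{Fl}_{\mathbf d(f)}(\sigma_iM)\times T.$$

By Lemma 6.1, write $[\Delta_P]=\sum_l\beta_l*\gamma_l$, where the $l$-th term passes through $Y_{f(l)}$ with $f(l)$ admissible. Convolution with the $\gamma_l$ and then with the $\beta_l$ gives maps
$$\mathrm{CH}_*(P\times_{\mathcal G}B)\longrightarrow\bigoplus_l\mathrm{CH}_*(Y_{f(l)}\times_{\mathcal G}B)\longrightarrow\mathrm{CH}_*(P\times_{\mathcal G}B)$$
whose composite is the identity. The same holds in Borel–Moore homology, compatibly with the cycle maps.

Thus the cycle map of $P\times_{\mathcal G}B$ is a retract of an isomorphism of free abelian groups. It is therefore itself such an isomorphism. ∎

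### 6.2. Reduction to the oriented cycle

By Theorem C we may assume that $Q$ is acyclic. By (T4) and Corollary 2.2, it suffices to show that all flag varieties are good for indecomposable preprojectives, indecomposable preinjectives, and objects of one tube.

A finite sequence of reflections at sinks takes an indecomposable preprojective to a simple representation. The nonempty flag varieties of a simple representation are points, so Proposition 6.2 settles this case. Preinjectives follow by duality.

Now let $M$ lie in a tube, and suppose that $\mathrm{Fl}_{\mathbf d}(M)$ is not good. Order the vertices $i_1,\dots,i_n$ so that each is a sink after reflecting at the preceding ones, and repeat this sequence periodically. Reflection functors take tubes to tubes, and the surjectivity hypothesis of §6.1 holds for regular modules.

Proposition 6.2 therefore produces an infinite sequence of varieties $\mathrm{Fl}_{\mathbf d_l}(M_l)$ that are not good. Each $M_l$ lies in a tube, and consecutive types are related by (6.1). These varieties are nonempty, so $\partial(d_l^k)\le0$ for all $k$ and $l$, by (T1).

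The reflection $s_i$ identifies the Euler forms of the two orientations and fixes $\delta$, so it preserves the defect. After the reflection, $i$ is a source and $\partial(\varepsilon_i)=\delta_i>0$. By (6.1), the nonpositive integers $\sum_k\partial(d_l^k)$ are non-decreasing in $l$. They increase strictly whenever some $a_k>0$. Hence from some point on all $a_k$ vanish.

Choose $l$ beyond this point and divisible by $n$. Let $\Phi=s_{i_n}\cdots s_{i_1}$ be the Coxeter transformation. For $d=d_l^k$ and all $m\ge0$,
$$0\le\Phi^md\le\Phi^m\,\underline{\dim}\,M_l .$$
Dimension vectors of regular modules are $\Phi$-periodic, and the vectors fixed by $\Phi$ are the multiples of $\delta$ [DR, CB]. So the $\Phi$-orbit of $d$ is finite, say $\Phi^hd=d$ with $h>0$.

The vector $d+\Phi d+\dots+\Phi^{h-1}d$ is fixed by $\Phi$, so it has defect zero. Its defect is also $h\,\partial(d)$. Thus every $d_l^k$ has defect zero.

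By Corollary 3.4, $\mathrm{Fl}_{\mathbf d_l}(M_l)$ is paved, and hence good. This contradiction proves Theorem B. ∎
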